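\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vp}{\varphi}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the non-degeneracy of\\ the sub-Riemannian spectral distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inahama extended the spectral distance of B\'erard, Besson and Gallot to compact equiregular sub-Riemannian manifolds and proved that it vanishes exactly for isometric pairs. That proof rests on heat kernel asymptotics and on a derivative estimate obtained by Malliavin calculus. We give a short proof which needs neither. The only property of the sub-Laplacian that we quote is the qualitative statement of H\"ormander's hypoellipticity theorem. The proof also applies to arbitrary smooth volumes, without equiregularity.
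\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{\textbf{2020 Mathematics Subject Classification.} Primary 53C17; Secondary 58C40, 35H10. \textbf{Key words and phrases.} Sub-Laplacian, spectral embedding, spectral distance, hypoellipticity.}}

The eigenvalues $\lambda_i$ of the Laplacian do not determine a closed Riemannian manifold, but together with the eigenfunctions $\vp_i$ they do. B\'erard, Besson and Gallot \cite{bbg} expressed this fact by means of a distance. For fixed $t>0$, they embedded the manifold in $\ell^2$ by a normalized version of
\[
x\longmapsto \{e^{-\lambda_i t/2}\vp_i(x)\}_{i\ge1}.
\]
Comparing the images of two manifolds, over all choices of orthonormal eigenbases, gives a pseudometric $\dist_t$. They proved that it vanishes only for isometric manifolds. Honda \cite{honda} obtained a corresponding theorem for compact RCD spaces.

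Recently Inahama \cite[Theorem 5.1]{ina} proved the same result for compact equiregular sub-Riemannian manifolds with Popp's volume. The proof controls eigenfunction expansions term by term. It uses Weyl's law, an on-diagonal heat kernel bound, and polynomial bounds for the eigenfunctions and their first derivatives. The derivative bound is the hardest step. It is derived from a stochastic differential equation on a frame bundle, using manifold-valued Malliavin calculus and a Kusuoka--Stroock estimate. It is suggested in \cite[Remark A.2]{ina} that heat kernel estimates from PDE theory might be used instead.

We show that none of these bounds is needed. The theorem follows from one qualitative fact:
\begin{center}
\emph{finite linear combinations of eigenfunctions are dense in $C^\infty(M)$.}
\end{center}
To prove this fact, we continue the heat flow of a smooth function to negative times by Borel's lemma. Time zero is then an interior point, and hypoellipticity shows that the flow is smooth there. Hypoellipticity is already used in \cite{ina} to define the spectral embedding, so we bring in no further theory. Once density is known, each identity needed for the theorem only has to be checked on a single eigenfunction. We also dispense with the weighted metric on the set of eigenbases and its continuity estimate \cite[Proposition 4.4]{ina}, since limits can be taken one coordinate at a time.

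The outline of the last part of the proof (limits of eigenbases, charts made of eigenfunctions, comparison of the measures and of the principal symbols) is due to \cite{bbg} and is also followed in \cite{ina}. Identifying the measure without a Jacobian is an idea found in \cite{honda}. Arendt and ter Elst \cite{ate} gave a related short proof that intertwining the heat semigroups by an order isomorphism forces an isometry of Riemannian manifolds. Borel extension of a formal solution is a standard device in PDE theory. Our contribution is to combine these ideas so that the quantitative part of \cite{ina} can be left out. No result of \cite{bbg,honda,ina,ate} is used below.

Section 2 fixes notation and derives the basic spectral facts from H\"ormander's theorem. Section 3 proves the density statement. Section 4 treats the embedding and the distance, and Section 5 contains the main theorem.

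\section{Setting}

A \emph{compact sub-Riemannian manifold} $(M,\cD,g)$ consists of a compact connected smooth manifold $M$ without boundary, a smooth subbundle $\cD\subset TM$ of rank $n\ge1$, and a smooth fiber metric $g$ on $\cD$. The sections of $\cD$ and their iterated brackets are required to span $T_xM$ at every $x$. The manifold is \emph{equiregular} if, for each $k$, the brackets of length at most $k$ span a space whose dimension does not depend on $x$. An \emph{isometry} is a $C^\infty$-diffeomorphism $\psi\colon M\to\hat M$ such that
\[
\psi_*\cD_x=\hat\cD_{\psi(x)},\qquad
\hat g_{\psi(x)}(\psi_*v,\psi_*v)=g_x(v,v)\qquad (x\in M,\ v\in\cD_x).
\]
Objects attached to a second manifold $\hat M$ always carry a hat.

We equip $M$ with a \emph{smooth volume} $\mu$, that is, a measure with smooth positive density in every chart. Put $m=\mu/\mu(M)$ and $L^2=L^2(M,m)$. On an equiregular manifold the standard choice is Popp's volume. It is a smooth volume constructed from $\cD$, $g$ and the Lie bracket alone, so isometries preserve it (see \cite[Section 10.6]{mo} and \cite{br}). We need nothing else about it. Functions are real-valued, and $C^\infty(M)$ has the Fr\'echet topology of uniform convergence of all derivatives.

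Let $V_1,\dots,V_n$ be a local orthonormal frame of $\cD$. The \emph{cometric} is the quadratic form $g^*_x(\xi)=\sum_j\la\xi,V_j(x)\ra^2$ on $T_x^*M$. It determines $\cD$ and $g$, because
\begin{equation}\label{eq.legendre}
\sup_{\xi\in T_x^*M}\{2\la\xi,v\ra-g_x^*(\xi)\}=
\begin{cases} g_x(v,v) & \text{if } v\in\cD_x,\\ +\infty & \text{if } v\in T_xM\setminus\cD_x.\end{cases}
\end{equation}
The \emph{sub-Laplacian} $\Delta=(\nabla^{\cD})^*\nabla^{\cD}$ is the symmetric operator on $C^\infty(M)$ with $\la\Delta u,u\ra_{L^2}=\int_M g^*(du)\,dm$. Locally,
\[
-\Delta=\sum_{j=1}^nV_j^2+V_0,\qquad V_0=\sum_{j=1}^n(\mathrm{div}_\mu V_j)V_j .
\]
Hence $\Delta$ determines the cometric:
\begin{equation}\label{eq.gamma}
g^*(du)=u\Delta u-\tfrac12\Delta(u^2),\qquad u\in C^\infty(M).
\end{equation}

We quote the following classical theorem.

\begin{theorem}[H\"ormander {\cite[Theorem 1.1]{ho}}]\label{thm.ho}
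Let $X_0,\dots,X_r$ be smooth real vector fields on an open set $\Omega\subset\R^N$ which, together with their iterated brackets, span $\R^N$ at every point. Let $c\in C^\infty(\Omega)$. If $U$ is a distribution on $\Omega$ and $(\sum_{j=1}^rX_j^2+X_0+c)U$ is smooth, then $U$ is smooth.
\end{theorem}

Its consequences listed next are standard. We prove them so that no other property of $\Delta$ has to be quoted.

\begin{lemma}\label{lem.basic}
{\rm (i)} $\Delta$ is essentially self-adjoint. We write $\Delta$ also for its closure, and put $P_s=e^{-s\Delta}$ for $s\ge0$.

{\rm (ii)} Let $J\subset\R$ be an open interval, and let $U\in C^1(J;L^2)$ take values in the domain of $\Delta$. If $U'+\Delta U$ is a smooth function on $J\times M$, then so is $U$.

{\rm (iii)} For $s>0$, $P_s$ maps $L^2$ continuously into $C^\infty(M)$.

{\rm (iv)} $L^2$ has an orthonormal basis $\{\vp_i\}_{i\ge0}$ of smooth functions with $\Delta\vp_i=\lambda_i\vp_i$, where $\vp_0=1$ and $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$.
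\end{lemma}

\begin{proof}
(i) If $u\in L^2$ is orthogonal to $(1+\Delta)C^\infty(M)$, then $(1+\Delta)u=0$ as a distribution. By Theorem \ref{thm.ho}, $u$ is smooth, so $u=0$ since $\Delta\ge0$. Thus $1+\Delta$ has dense range, which proves (i).

(ii) Pairing with test functions shows that $(\partial_s+\Delta)U=U'+\Delta U$ as distributions on $J\times M$. Locally, $-(\partial_s+\Delta)=\sum_jV_j^2+(V_0-\partial_s)$. The fields $V_1,\dots,V_n$ and their brackets span the tangent spaces of $M$, and $V_0-\partial_s$ supplies the remaining direction. By Theorem \ref{thm.ho}, $U$ agrees almost everywhere with a smooth function. Both are continuous maps $J\to L^2$, so they agree for every $s\in J$.

(iii) Applying (ii) to $U(s)=P_su$ on $(0,\infty)$ gives $P_sL^2\subset C^\infty(M)$. Continuity follows from the closed graph theorem.

(iv) By (iii) and the Arzel\`a--Ascoli theorem, $P_1$ is compact on $L^2$. So $\Delta$ has discrete spectrum, and its eigenfunctions are smooth by (iii). If $\Delta u=0$, then $g^*(du)=0$. Thus $u$ is annihilated by all sections of $\cD$, hence by their brackets, and so it is constant.
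\end{proof}

We denote by $\cB(M)$ the set of all bases $\ba=\{\vp_i^{\ba}\}_{i\ge0}$ as in (iv).

\section{Preliminary lemmas}

The first lemma takes the place of all the eigenfunction estimates in \cite{ina}. Its proof uses Borel's lemma: for any sequence $f_0,f_1,\ldots$ in $C^\infty(M)$, there is $F\in C^\infty(\R\times M)$ with $\partial_s^kF(0,\cdot)=f_k$ for all $k$. (This is \cite[Theorem 1.2.6]{hobook}, combined with a partition of unity.)

\begin{lemma}\label{lem.key}
If $u\in C^\infty(M)$, then $P_su\to u$ in $C^\infty(M)$ as $s\searrow0$.
\end{lemma}

\begin{proof}
Choose $F\in C^\infty(\R\times M)$ with $\partial_s^kF(0,\cdot)=(-\Delta)^ku$ for all $k\ge0$, and put $G=(\partial_s+\Delta)F$. Then
\[
\partial_s^kG(0,\cdot)=(-\Delta)^{k+1}u+\Delta(-\Delta)^ku=0\qquad(k\ge0),
\]
so $\mathbf 1_{\{s<0\}}G$ is smooth on $\R\times M$. Define
\[
U(s)=\begin{cases}F(s,\cdot)& \text{if } s\le0,\\ P_su& \text{if } s\ge0.\end{cases}
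\]
At $s=0$ both pieces have value $u$ and derivative $-\Delta u$ in $L^2$. Hence $U\in C^1(\R;L^2)$ and $U'+\Delta U=\mathbf 1_{\{s<0\}}G$. By Lemma \ref{lem.basic} (ii), $U$ is smooth on $\R\times M$. In particular, $U(s)\to U(0)$ in $C^\infty(M)$.
\end{proof}

\begin{proposition}\label{prop.dense}
For every $\{\vp_i\}_{i\ge0}\in\cB(M)$, the linear span of the $\vp_i$ is dense in $C^\infty(M)$.
\end{proposition}

\begin{proof}
Let $u\in C^\infty(M)$ and $u_N=\sum_{i\le N}\la u,\vp_i\ra_{L^2}\vp_i$. For $s>0$, the functions $P_su_N$ lie in the span. They converge to $P_su$ in $C^\infty(M)$ by Lemma \ref{lem.basic} (iii). Now let $s\searrow0$ and use Lemma \ref{lem.key}.
\end{proof}

\begin{corollary}\label{cor.sep}
The functions $\vp_i$, $i\ge1$, separate the points of $M$, and their differentials span $T_x^*M$ at every $x\in M$.
\end{corollary}

\begin{proof}
For $x\ne y$ and $0\ne v\in T_xM$, the functionals $u\mapsto u(x)-u(y)$ and $u\mapsto\la du(x),v\ra$ on $C^\infty(M)$ are continuous and non-zero. Both vanish on $\vp_0=1$. By Proposition \ref{prop.dense}, neither can vanish on every $\vp_i$ with $i\ge1$.
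\end{proof}

\begin{remark}
We do not claim the statement of Proposition \ref{prop.dense} as new. It can also be deduced from subelliptic estimates and the Sobolev embedding theorem. The proof above shows that hypoellipticity alone suffices. It gives no growth rate for $\vp_i$ or $d\vp_i$, and we shall not need one.
\end{remark}

\section{Spectral embedding and spectral distance}

Fix $t>0$ for the rest of the paper.

\begin{definition}
For $\ba\in\cB(M)$ and $x\in M$, put $I_t^{\ba}(x)=\{e^{-\lambda_it/2}\vp_i^{\ba}(x)\}_{i\ge1}$.
\end{definition}

This is the map of \cite[Definition 4.1]{ina}. The factor $\mu(M)^{1/2}$ appearing there is absorbed by normalizing the eigenfunctions with respect to $m$ instead of $\mu$.

\begin{lemma}\label{lem.embed}
$I_t^{\ba}$ is a smooth embedding of $M$ into $\ell^2$. Its image lies in a ball which does not depend on $\ba$.
\end{lemma}

\begin{proof}
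By Lemma \ref{lem.basic} (iii), for each $k$ there is $C_k$ with $\|P_{t/2}u\|_{C^k}\le C_k\|u\|_{L^2}$. So $\Lambda(x)\colon u\mapsto (P_{t/2}u)(x)$ is an element of $(L^2)^*$ of norm at most $C_0$. Since $I_t^{\ba}(x)=\{\Lambda(x)\vp_i^{\ba}\}_{i\ge1}$, Bessel's inequality gives $\|I_t^{\ba}(x)\|_{\ell^2}\le C_0$.

In a chart, Taylor's formula and the bound for $k=|\alpha|+2$ show that the $(L^2)^*$-valued function $x\mapsto\bigl(u\mapsto\partial^\alpha P_{t/2}u(x)\bigr)$ is differentiable in norm. Its partial derivatives are the corresponding functions of order $|\alpha|+1$. Hence $\Lambda$ and $I_t^{\ba}$ are smooth. By Corollary \ref{cor.sep}, $I_t^{\ba}$ is an injective immersion, and it is an embedding because $M$ is compact.
\end{proof}

Let $\HD$ be the Hausdorff distance on non-empty compact subsets of $\ell^2$.

\begin{definition}
With $\ba$ ranging over $\cB(M)$ and $\bb$ over $\cB(\hat M)$, put
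\[
\dist_t(M,\hat M)=\max\Bigl\{\sup_{\ba}\inf_{\bb}\HD\bigl(I_t^{\ba}(M),I_t^{\bb}(\hat M)\bigr),\ 
\sup_{\bb}\inf_{\ba}\HD\bigl(I_t^{\ba}(M),I_t^{\bb}(\hat M)\bigr)\Bigr\}.
\]
\end{definition}

This is itself the Hausdorff distance, with respect to the metric $\HD$, between the families $\{I_t^{\ba}(M)\}_{\ba}$ and $\{I_t^{\bb}(\hat M)\}_{\bb}$. So it is symmetric and obeys the triangle inequality. It is finite by Lemma \ref{lem.embed}.

\begin{lemma}\label{lem.same}
If $\dist_t(M,\hat M)=0$, then $I_t^{\ba}(M)=I_t^{\bb}(\hat M)$ for some $\ba\in\cB(M)$ and $\bb\in\cB(\hat M)$.
\end{lemma}

\begin{proof}
Choose $\ba_k,\bb_k$ with $\varepsilon_k:=\HD(I_t^{\ba_k}(M),I_t^{\bb_k}(\hat M))\to0$. The eigenspaces are finite-dimensional. So, after passing to a diagonal subsequence, $\vp_i^{\ba_k}$ and $\hat\vp_i^{\bb_k}$ converge uniformly for every $i$. The limits form an orthonormal basis of each eigenspace, and hence define $\ba\in\cB(M)$ and $\bb\in\cB(\hat M)$.

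Given $x\in M$, pick $y_k\in\hat M$ with $\|I_t^{\ba_k}(x)-I_t^{\bb_k}(y_k)\|_{\ell^2}\le\varepsilon_k$. A subsequence of $\{y_k\}$ converges to some $y\in\hat M$. Passing to the limit in each coordinate gives $I_t^{\ba}(x)=I_t^{\bb}(y)$. Thus $I_t^{\ba}(M)\subset I_t^{\bb}(\hat M)$, and the reverse inclusion follows by symmetry.
\end{proof}

\section{Non-degeneracy of spectral distance}

Part (2) of the following theorem is \cite[Theorem 5.1]{ina}.

\begin{theorem}\label{thm.main}
Let $t>0$, and let $(M,\cD,g)$ and $(\hat M,\hat\cD,\hat g)$ be compact sub-Riemannian manifolds with smooth volumes $\mu$ and $\hat\mu$.
\begin{enumerate}
\item[\rm(1)] $\dist_t(M,\hat M)=0$ if and only if there is an isometry $\psi\colon M\to\hat M$ with $\psi_*m=\hat m$.
\item[\rm(2)] Suppose that both manifolds are equiregular and carry Popp's volume. Then $\dist_t(M,\hat M)=0$ if and only if there is an isometry $M\to\hat M$. Consequently, $\dist_t$ is a distance on the set of isometry classes of compact equiregular sub-Riemannian manifolds.
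\end{enumerate}
\end{theorem}

\begin{proof}
Isometries preserve Popp's volume and $\dist_t$ is a pseudometric, so (2) follows from (1).

Suppose that $\psi$ is an isometry with $\psi_*m=\hat m$. Then $u\mapsto u\circ\psi$ is unitary and intertwines the sub-Laplacians. It therefore induces a bijection $\cB(\hat M)\to\cB(M)$ under which the images in $\ell^2$ are unchanged. Hence $\dist_t(M,\hat M)=0$.

Conversely, suppose that $\dist_t(M,\hat M)=0$. Take $\ba=\{\vp_i\}$ and $\bb=\{\hat\vp_i\}$ from Lemma \ref{lem.same}. By Lemma \ref{lem.embed}, $\psi=(I_t^{\bb})^{-1}\circ I_t^{\ba}$ is a homeomorphism from $M$ onto $\hat M$. It satisfies
\begin{equation}\label{eq.match}
\hat\vp_i\circ\psi=c_i\vp_i,\qquad c_i=e^{(\hat\lambda_i-\lambda_i)t/2}\qquad(i\ge0),
\end{equation}
where the case $i=0$ reads $1=1$.

By Corollary \ref{cor.sep} and the inverse function theorem, near any point of $\hat M$ some $\dim\hat M$ of the functions $\hat\vp_i$ form a chart. In that chart the components of $\psi$ are smooth, by \eqref{eq.match}. The same argument applies to $\psi^{-1}$, so $\psi$ is a diffeomorphism.

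We claim that, for all $u\in C^\infty(\hat M)$,
\begin{align}
\int_Mu\circ\psi\,dm&=\int_{\hat M}u\,d\hat m,\label{eq.measure}\\
\Delta(u\circ\psi)&=(\hat\Delta u)\circ\psi.\label{eq.inter}
\end{align}
In each identity both sides are linear and continuous in $u\in C^\infty(\hat M)$. By Proposition \ref{prop.dense}, it suffices to take $u=\hat\vp_i$.

By \eqref{eq.match}, the two sides of \eqref{eq.measure} are then both $1$ if $i=0$ and both $0$ if $i\ge1$. So \eqref{eq.measure} holds for all $u$, that is, $\psi_*m=\hat m$. Taking $u=\hat\vp_i^{\,2}$ in \eqref{eq.measure} gives $c_i^2=1$. Hence $\lambda_i=\hat\lambda_i$ and $\hat\vp_i\circ\psi=\vp_i$. This is \eqref{eq.inter} for $u=\hat\vp_i$, and the claim follows.

Finally, apply \eqref{eq.inter} to $u$ and $u^2$ and use \eqref{eq.gamma}. We obtain
\[
g^*\bigl(d(u\circ\psi)\bigr)=\hat g^*(du)\circ\psi,\qquad u\in C^\infty(\hat M).
\]
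Every covector at $\psi(x)$ is the differential of some $u$, so $g^*_x(\psi^*\xi)=\hat g^*_{\psi(x)}(\xi)$ for all $x\in M$ and $\xi\in T^*_{\psi(x)}\hat M$. By \eqref{eq.legendre}, $\psi$ is an isometry.
\end{proof}

\end{document}
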